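\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\IIi}{$\mathrm{II}_1$}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\sgn}{sgn}

\title{Strong Singularity Constants for Subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grossman and Wiggins found a singular subfactor, of index $2+\sqrt2$, that is not strongly singular. We show that the same failure occurs for every proper subfactor of index less than $9/2$, with the possible exception of one explicit sequence of index values. The only exceptional value below $4.3$ is $3$. We also prove that every singular subfactor of a \IIi{} factor is $\frac{10}{13}$-strongly singular, where the previously known constant was $\frac1{13}$, and that no constant larger than $\frac{\sqrt3}{2}$ is possible, either in finite or in infinite index. The lower bound is obtained by testing the conditional expectations on the sign of a suitably correlated semicircular element.
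\end{abstract}

\section{Introduction}

A von Neumann subalgebra $B$ of a \IIi{} factor $M$ is singular if it contains every unitary of $M$ that normalizes it. The notion originates in Dixmier's work on masas \cite{Dix}. Sinclair and Smith \cite{SS} introduced a metric version, which was extended to general subalgebras in \cite{RSS}. One calls $B$ \emph{$\alpha$-strongly singular} if
\begin{equation}\label{ss}
\alpha\,\|u-\E_B(u)\|_2\leq\|\E_B-\E_{uBu^*}\|_{\infty,2}
\end{equation}
for all unitaries $u\in M$, where $\|T\|_{\infty,2}=\sup_{\|x\|\leq1}\|Tx\|_2$, and \emph{strongly singular} if this holds with $\alpha=1$. Every singular masa is strongly singular \cite{SSWW}.

Grossman and Wiggins \cite{GW} discovered that subfactors behave differently. For a subfactor $N\subseteq M$, let $\alpha(N,M)$ be the largest $\alpha\in[0,1]$ for which \eqref{ss} holds, and let $\alpha_*$ be the infimum of $\alpha(N,M)$ over all singular subfactors of \IIi{} factors. The main theorem of \cite{GW} uses a quadrilateral of factors from \cite{GJ} to show that the hyperfinite subfactor of index $2+\sqrt2$, which is singular, has $\alpha(N,M)\leq\sqrt{2\sqrt2-2}$. In the other direction, \cite{GW} deduces $\alpha_*\geq\frac1{13}$ from the perturbation theorem of Popa, Sinclair and Smith \cite{PSS}. Thus $0.076<\alpha_*<0.911$. We know of no later improvement of either bound.

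This paper has two main results. The first replaces the single example by a range of indices: \emph{no subfactor with $1<[M:N]<9/2$ is strongly singular, except possibly when the index belongs to a sequence
\begin{equation}\label{exceptions}
3,\quad \tfrac{5+\sqrt{13}}2,\quad 3+\sqrt2,\quad\dots
\end{equation}
increasing to $9/2$.} Nothing is assumed about the factors or the standard invariant. The second is the estimate
\[
0.769<\frac{10}{13}\leq\alpha_*\leq\frac{\sqrt3}2<0.867 .
\]

Section \ref{prelims} fixes notation and expresses the usual averaging estimate in terms of the bimodules contained in $L^2(M)$. Section \ref{positive} contains the lower bounds. Theorem \ref{dimension} removes the $2$-transitivity hypothesis from \cite[Theorem 3.1]{GW}, Theorem \ref{universal} gives the constant $\frac{10}{13}$, and Corollary \ref{twotrans} improves the constant of \cite[Theorem 3.1]{GW} at every finite index. Section \ref{negative} proves the first main result, as Theorem \ref{range}. In Section \ref{groups} we use finite groups to obtain the bound $\frac{\sqrt3}2$, to carry it over to infinite index, and to show that Theorem \ref{dimension} is asymptotically sharp.

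Several of our tools come from elsewhere. Averaging a Jones projection over a unitary group is due to Christensen \cite{Chr}, and is used in \cite{PSS,GW}. The projections in Section \ref{negative} are those of Popa \cite{Popa89}; what we add is the spectrum of an operator attached to them. Rounding a Gaussian element to a unitary is familiar from Grothendieck-type inequalities. The constant $64/(9\pi^2)$ of Lemma \ref{rounding} occurs in work of Bandeira, Kennedy and Singer \cite{BKS}, and in the recent inequality of Wan and Wu \cite{WW} for positive bimodule operators over an irreducible subfactor. The latter does not apply directly here, since $N\cap uNu^*$ need not be an irreducible subfactor.

Some questions remain open. We have not determined $\alpha_*$ exactly, and we do not claim that either of our bounds is optimal. We also do not know whether a subfactor whose index lies in \eqref{exceptions} can be strongly singular, or indeed whether any proper finite index subfactor is.

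\section{Preliminaries and Notation}\label{prelims}

Let $N\subseteq M$ be \IIi{} factors acting on $L^2(M)=L^2(M,\tau)$. We write $\hat x$ for the vector given by $x\in M$ and $J$ for the involution $\hat x\mapsto\widehat{x^*}$. Inner products are linear in the first variable. The basic construction $M_1=\langle M,e_N\rangle=(JNJ)'$ has a trace with $\Tr(xe_Ny)=\tau(xy)$, whose $2$-norm is written $\|\cdot\|_{\Tr}$. For any right Hilbert $N$-module, $\Tr_N$ is the canonical trace on the commutant of the right action. Thus $\Tr_N(1)$ is the dimension of the module, and $\Tr_N(S)=\sum_j\langle S\beta_j,\beta_j\rangle$ for any Pimsner--Popa basis $\{\beta_j\}$, orthogonal or not. See \cite{Jones,PP} for these facts. We put $\varphi=(1+\sqrt5)/2$.

For $u\in\U(M)$, set
\[
\delta(u)=\|\E_N-\E_{uNu^*}\|_{\infty,2}=\delta(u^*),\qquad \xi=ue_Nu^*\in L^2(M_1).
\]
For every $x\in\U(N)$,
\begin{equation}\label{test}
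\delta(u)^2\geq\|x-\E_{uNu^*}(x)\|_2^2=1-\|\E_N(u^*xu)\|_2^2=1-\langle x\xi x^*,\xi\rangle .
\end{equation}
Let $h$ be the orthogonal projection of $\xi$ onto the $N$-central vectors of $L^2(M_1)$. It lies in the closed convex hull of the vectors $x\xi x^*$, so
\begin{equation}\label{average}
\delta(u)^2\geq1-\|h\|_{\Tr}^2 .
\end{equation}

A singular subfactor is irreducible, and we assume $N'\cap M=\mathbb C$ for the rest of this section. The next statement combines Lemmas 3.1 and 3.2 and Theorem 3.4 of \cite{SWW}.

\begin{thm}[Smith, White, Wiggins]\label{sww}
The projection $e_N$ is minimal and central in $N'\cap M_1$. Every nonzero projection $q\in N'\cap M_1$ has $\Tr(q)\geq1$. If $\Tr(q)=1$, then $q=we_Nw^*$ for some $w\in\U(M)$ with $w^*Nw\subseteq N$.
\end{thm}

\begin{lem}\label{weights}
For $u\in\U(M)$ there are pairwise orthogonal minimal projections $q_0=e_N,q_1,q_2,\dots$ in $N'\cap M_1$ such that, with $t_i=\|q_i\hat u\|_2^2$ and $d_i=\Tr(q_i)\in[1,\infty]$,
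\[
\|h\|_{\Tr}^2=\sum_i t_i^2/d_i .
\]
Here $t_0=\|\E_N(u)\|_2^2$ and $\sum_it_i\leq1$. For $u^*$ one may use the projections $Jq_iJ$, with the same numbers $t_i$.
\end{lem}

\begin{proof}
The central vectors of $L^2(M_1)$ form the closed span of the finite trace projections of $N'\cap M_1$. By Theorem \ref{sww} these lie in the atomic part of $N'\cap M_1$. On each type I factor summand of the atomic part, diagonalize the normal positive functional $z\mapsto\Tr(z\xi)=\langle z\hat u,\hat u\rangle$. This produces the $q_i$. The sum $\sum_i(t_i/d_i)q_i$, with $1/\infty=0$, has the same inner product as $\xi$ with every central vector, so it equals $h$. Finally, $z\mapsto Jz^*J$ is an anti-automorphism of $N'\cap M_1$ that exchanges the functionals of $u$ and $u^*$.
\end{proof}

Let $q\in N'\cap M_1$ be a minimal projection for which $d=\Tr(q)$ and $d'=\Tr(JqJ)$ are both finite. Put $L=qM_1q$ and identify $N$ with the irreducible subfactor $Nq\subseteq L$. Let $E\colon L\to N$ be the trace-preserving expectation. By irreducibility of $N$ in $M$,
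\begin{equation}\label{scalar}
\Tr(qy)=d\,\tau(y)\qquad(y\in M).
\end{equation}
The formula $\tau(\rho(Z)y)=\Tr(Zy)$ therefore defines a positive $N$-bimodule map $\rho\colon L\to M$, with $\rho(q)=d$ and $\E_N\circ\rho=dE$. It is the adjoint of the map $y\mapsto qyq$ from $L^2(M)$ to $L^2(L,\Tr)$. Hence $S(Z)=q\rho(Z)q$ defines a positive bimodule operator $S=\rho^*\rho$ on $L^2(L,\Tr)$, equal to $d$ on $L^2(N)$.

\begin{lem}\label{corner}
The index $I=[L:N]$ equals $dd'$. The restriction of $S$ to $L^2(L)\ominus L^2(N)$ has $\Tr_N$ equal to $I-d$.
\end{lem}

\begin{proof}
Write $q=\sum_iv_iv_i^*$ with finitely many partial isometries $v_i\in M_1e_N$. By \eqref{scalar}, $\sum_i\langle yv_i\hat1,v_i\hat1\rangle=d\,\tau(y)$ for $y\in M$. So $v_i=a_ie_N$ with $a_i\in M$ and $\sum_ia_ia_i^*=d$. In the same way $JqJ=\sum_jc_je_Nc_j^*$ with $\sum_jc_jc_j^*=d'$.

The elements $ae_Nc$, for $a,c\in M$ with $q\hat a=\hat a$ and $JqJ\hat c=\hat c$, span a dense subspace of $L^2(L)$, and
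\[
ae_Nc=\sum_{i,j}a_ie_Nc_j\,\E_N\bigl(c_j^*\E_N(a_i^*a)c\bigr).
\]
Thus $\{a_ie_Nc_j\}$ is a Pimsner--Popa basis of $L^2(L,\Tr)$. Since $\rho(a_ie_Nc_j)=a_ic_j$,
\[
I=\sum_{i,j}\tau\bigl(c_j^*\E_N(a_i^*a_i)c_j\bigr)=dd',\qquad
\Tr_N(S)=\sum_{i,j}\tau(c_j^*a_i^*a_ic_j)=dd' .
\]
The summand $L^2(N)$ contributes $d$ to $\Tr_N(S)$.
\end{proof}

\section{Lower Bounds for Strong Singularity Constants}\label{positive}

Averaging alone gives a good constant when $L^2(M)\ominus L^2(N)$ contains no small bimodule. Put
\[
d(N,M)=\inf\{\Tr(q): q\in N'\cap M_1\text{ a nonzero projection},\ qe_N=0\}.
\]

\begin{thm}\label{dimension}
Every irreducible inclusion satisfies $\alpha(N,M)^2\geq1-1/d(N,M)$.
\end{thm}

\begin{proof}
Let $d=d(N,M)$ and $t=\|\E_N(u)\|_2^2$. By \eqref{average} and Lemma \ref{weights},
\[
\delta(u)^2\geq1-t^2-(1-t)^2/d\geq(1-1/d)(1-t),
\]
and $1-t=\|u-\E_N(u)\|_2^2$.
\end{proof}

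If $N'\cap M_1$ is $2$-dimensional, then $d(N,M)=[M:N]-1$ and we recover \cite[Theorem 3.1]{GW}. When small bimodules are present, we need a unitary $x$ that does better in \eqref{test} than the average. The next lemma provides one.

\begin{lem}\label{rounding}
Let $N\subseteq L$ be an irreducible finite index inclusion of \IIi{} factors with expectation $E$, and let $b=b^*\in L$ satisfy $E(b)=0$ and $E(b^2)\leq1$. Let $\cH$ be a Hilbert $N$-bimodule and $P$ the projection onto its central vectors. For every $\xi\in\cH$ and every nonzero bounded bimodule map $T\colon L^2(L,\tau)\to\cH$,
\[
\inf_{x\in\U(N)}\operatorname{Re}\langle x\xi x^*,\xi\rangle\leq\|P\xi\|^2-\frac{64}{9\pi^2}\,\frac{|\langle Tb,\xi\rangle|^2}{\Tr_N(T^*T)} .
\]
\end{lem}

\begin{proof}
The bimodule $\cH$ is a direct sum of copies of irreducible subbimodules of $L^2(L)$ and of a bimodule that receives no nonzero map from $L^2(L)$. Discarding all but finitely many of the copies changes $\xi$ as little as we like and does not increase $\Tr_N(T^*T)$. So we may assume that the space of bimodule maps $L^2(L)\to\cH$ is finite dimensional. We may also assume that $L^2(N)$ is a summand of $\cH$.

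Give this space of maps the inner product $\Tr_N(T'^*T)$. Choose an orthonormal basis $\{T_r\}$, each member of which either vanishes on $L^2(N)$ or has the form $y\mapsto E(y)\zeta_r$ with $\zeta_r$ central. These $\zeta_r$ are an orthonormal basis of $P\cH$. Define
\[
R\zeta=\sum_r\langle\zeta,T_rb\rangle\,T_rb,\qquad \eta=P-R .
\]
Both operators have finite rank, and $R\geq0$. Since $L^2(L)\ominus L^2(N)$ has no nonzero central vector, $PR=0$ and $\eta(y)=\tau(y)1$ on the summand $L^2(N)$. By Cauchy--Schwarz,
\begin{equation}\label{bessel}
\langle R\xi,\xi\rangle\geq|\langle Tb,\xi\rangle|^2/\Tr_N(T^*T).
\end{equation}

\emph{Step 1: random elements with covariance $\eta$.} All random elements below take finitely many values, and $\Av$ denotes the mean. We construct a uniformly bounded net of random self-adjoint elements $G\in N$, each distributed like $-G$, such that
\begin{equation}\label{cov}
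\Av(G\zeta G)\to\eta\zeta\ \text{ weakly}\quad(\zeta\in\cH),\qquad
\Av|\tau(yG)|^2\to0\quad(y\in L^1(N)).
\end{equation}

Let $I=[L:N]$ and $\cK=L^2(L)\otimes_N\cH\otimes_NL^2(L)$. Let $\Pi_0(a\otimes\zeta\otimes c)=E(a)\zeta E(c)$ be the projection of $\cK$ onto $\cH$. Frobenius reciprocity matches the $L$-central vectors $\omega\in\cK$ with the bimodule maps $T_\omega(y)=\Pi_0(y\omega)$. If $\{m_i\}$ is a Pimsner--Popa basis of $L$ over $N$, the inverse correspondence is $T\mapsto\sum_{i,j}m_i\otimes T(m_i^*m_j)\otimes m_j^*$. Moreover
\[
\|\omega\|^2=\sum_{i,j}\|T_\omega(m_i^*m_j)\|^2
=\Tr_N\Bigl(T_\omega^*T_\omega\sum_im_i^*m_i\Bigr)=I\,\Tr_N(T_\omega^*T_\omega).
\]
The last equality holds because the expectation of $T_\omega^*T_\omega$ onto $L$ lies in $N'\cap L=\mathbb C$.

By the mean ergodic theorem there is a net of random unitaries $w\in L$ such that $\Av(w\cdot w^*)$ converges to the projection onto the $L$-central vectors of $\cK\oplus(L^2(L)\otimes L^2(L))$. The second summand has no nonzero central vector, so $\Av|\tau(yw)|^2\to0$ for $y\in L$. Let $z$ be an independent uniform fourth root of unity and put $s=zw+\bar zw^*$. Then $\Av(s\cdot s)$ converges weakly to twice the same projection. For $a,a',c,c'\in L$ we have $E(asa')\zeta E(c'sc)=\Pi_0(as(a'\otimes\zeta\otimes c')sc)$, and therefore
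\begin{equation}\label{frob}
\Av\bigl(E(asa')\,\zeta\,E(c'sc)\bigr)\to\frac2I\sum_r\langle\zeta,T_r(a'^*c'^*)\rangle\,T_r(ac).
\end{equation}
Put $G_0=\frac{i\sqrt I}2E(bs-sb)$ and $k=E(b^2)$. Applying \eqref{frob} to the four terms of $G_0\zeta G_0$ gives
\[
\Av(G_0\zeta G_0)\to\tfrac12\bigl(kP\zeta+P(k\zeta)\bigr)-R\zeta .
\]
Independently, choose $z'$ like $z$, and choose random unitaries $w'\in N$ that average $\cH\oplus(L^2(N)\otimes L^2(N))$ in the same way. Put $G_1=2^{-1/2}(g+g^*)$, where $g=z'(1-k)^{1/2}w'$. Then
\[
\Av(G_1\zeta G_1)\to\tfrac12\bigl((1-k)P\zeta+P((1-k)\zeta)\bigr).
\]
So $G=G_0+G_1$ satisfies \eqref{cov}.

\emph{Step 2: a central limit.} Let $X=n^{-1/2}(G^{(1)}+\dots+G^{(n)})$, where the summands are independent and each runs through the net. We take the limit in $G^{(n)}$ first, then in $G^{(n-1)}$, and so on, and finally let $n\to\infty$. We claim that
\begin{equation}\label{moments}
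\Av\langle X^j\xi X^l,\xi\rangle\to\sum_{p}\langle\eta^{c(p)}\xi,\xi\rangle .
\end{equation}
Here $p$ runs over the noncrossing pairings of $j+l$ points on a line, and $c(p)$ counts the pairs joining one of the first $j$ points to one of the last $l$.

Expand the left side into words in the letters $G^{(i)}$. A word in which some letter occurs exactly once has mean zero. The other words in which some letter occurs more than twice contribute $O(n^{-1/2})$ in total. It remains to find the iterated limit of a word in which each of its letters occurs twice.

Consider more generally a product of factors $\langle W\zeta W',\zeta'\rangle$, where $\zeta,\zeta'\in\cH$ are fixed, $W,W'$ are words, and each letter occurs twice in the whole product. Let $G$ be the letter whose limit is taken first. If its two occurrences lie in different factors, the limit is zero, by Cauchy--Schwarz and the second part of \eqref{cov}. If they lie in one factor, then by the first part the expression they enclose is replaced by its image under $\eta$. (When both lie on the same side of $\zeta$, this means applying $\tau$.) Since $\eta$ has finite rank, the result is a linear combination of products of the same kind, in which the enclosed letters now form a separate factor.

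Continue with the next letter. If the pairing has a crossing, the two occurrences of some letter eventually lie in different factors, and the limit is zero. Otherwise we obtain the nested evaluation of $\eta$ and $\tau$, which is $\langle\eta^{c(p)}\xi,\xi\rangle$. This proves \eqref{moments}.

\emph{Step 3: taking signs.} Choose a sequence of such $X$ along which \eqref{moments} holds for all $j,l$. Consider the mean of the joint spectral measure, at $\xi$, of left and right multiplication by $X$. A subsequence of these measures converges weakly to a measure $\nu$ on $\mathbb R^2$ with the moments \eqref{moments}. Both marginals of $\nu$ are $\|\xi\|^2$ times the semicircle law on $[-2,2]$.

Let $U_m$ be the orthonormal polynomials of that law. The coefficient of $U_m$ in $x^j$ counts the noncrossing partial pairings of $j$ points that leave $m$ points unpaired and unenclosed. Hence \eqref{moments} is equivalent to
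\[
\int U_m(x)U_{m'}(y)\,d\nu=
\begin{cases}\langle\eta^m\xi,\xi\rangle,&m=m',\\0,&m\neq m'.\end{cases}
\]
Put $\sgn(0)=1$ and expand $\sgn=\sum_{m\text{ odd}}\beta_mU_m$ in $L^2$ of the semicircle law. Then $\sum\beta_m^2=1$ and $\beta_1=8/(3\pi)$. For odd $m$ we have $\eta^m=P-R^m$. The coordinate axes are $\nu$-null, so
\begin{align*}
\Av\langle\sgn(X)\,\xi\,\sgn(X),\xi\rangle
&\to\|P\xi\|^2-\sum_{m\text{ odd}}\beta_m^2\langle R^m\xi,\xi\rangle\\
&\leq\|P\xi\|^2-\frac{64}{9\pi^2}\langle R\xi,\xi\rangle .
\end{align*}
Each value of $\sgn(X)$ is a unitary of $N$, so \eqref{bessel} finishes the proof.
\end{proof}

We apply the lemma in a corner of the basic construction. For $d>1$, put
\[
g(d)=\frac{128}{9\pi^2}\cdot\frac{2d+1}{d^2(d^2-1)} .
\]

\begin{prop}\label{gain}
Let $N\subseteq M$ be irreducible, and let $q\in N'\cap M_1$ be a minimal projection with $1<d=\Tr(q)<\infty$ and $\Tr(JqJ)\leq d$. If $u\in\U(M)$ and $s=\|q\hat u\|_2^2$, then
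\[
\delta(u)^2\geq1-\|h\|_{\Tr}^2+g(d)\,(s-1/d)_+^2 .
\]
\end{prop}

\begin{proof}
By \eqref{average} we may assume that $s>1/d$. We use the notation of Lemma \ref{corner}, so $d\leq I\leq d^2$. Put
\[
\sigma=\frac{I-d}{I-1}\leq\frac d{d+1},\qquad\theta=\frac1{2d-\sigma}\leq\frac1d .
\]
Define a bimodule map $T\colon L^2(L)\to L^2(M_1)$ that vanishes on $L^2(N)$ and is given on the orthogonal complement by
\[
T(Z)=Z-\theta\,(y-q^\perp yq^\perp),\qquad y=\rho(Z).
\]
The three terms of $T(Z)=(Z-\theta SZ)-\theta qyq^\perp-\theta q^\perp yq$ are orthogonal. By \eqref{scalar},
\[
\|qyq^\perp\|_{\Tr}^2=\|q^\perp yq\|_{\Tr}^2=d\langle SZ,Z\rangle-\|SZ\|_{\Tr}^2 .
\]
So, when $L^2(L)$ carries the norm $\|\cdot\|_{\Tr}$, we have $T^*T=1-2\theta S+\theta^2(2dS-S^2)$ on $L^2(L)\ominus L^2(N)$. This is a concave function of $S$. By Lemma \ref{corner}, the module has dimension $I-1$ and the mean value of $S$ on it is $\sigma$. Therefore
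\[
\Tr_N(T^*T)\leq(I-1)(1-\theta\sigma)=\frac{2I(d-1)}{2d-\sigma}\leq\frac{2d(d^2-1)}{2d+1}.
\]
Passing to the normalized trace of $L$, as Lemma \ref{rounding} requires, multiplies this bound by $d$.

Let $p\in L$ be the range projection of $q\xi$. Then $\Tr(p)\leq1$ and $\Tr(p\xi)=\Tr(q\xi)=s$. Put $a=E(p)\in N$ and $b=p-aq$. We have $\tau(a)\leq1/d$, $E(b)=0$ and $E(b^2)=a-a^2\leq\frac14$. The element $y=\rho(b)=\rho(p)-da$ satisfies $y\geq-da$ and $\Tr(y\xi)=\tau(y)=0$. Since $\theta d\leq1$,
\begin{align*}
\langle Tb,\xi\rangle&=s-\Tr(aq\xi)+\theta\Tr(q^\perp yq^\perp\xi)\\
&\geq s-\Tr(aq\xi)-\Tr(aq^\perp\xi)=s-\tau(a)\geq s-1/d .
\end{align*}
Now apply Lemma \ref{rounding} to $2b$, with $\cH=L^2(M_1)$, and use \eqref{test}.
\end{proof}

Singularity enters only through the following restriction on $d$.

\begin{lem}\label{golden}
Let $N\subseteq M$ be singular, and let $q\neq e_N$ be a minimal projection in $N'\cap M_1$ with $\Tr(JqJ)\leq\Tr(q)$. Then $\Tr(q)\geq\varphi$.
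\end{lem}

\begin{proof}
Suppose that $d=\Tr(q)<\varphi$. Then $I=[L:N]<\varphi^2$, so $I$ is $1$ or $2$ by Jones's theorem \cite{Jones}.

If $I=1$, then $d=1$, and $q=we_Nw^*$ as in Theorem \ref{sww}. Now $Nq=L=wNw^*q$, so $w$ normalizes $N$. Hence $w\in N$ and $q=e_N$, a contradiction.

If $I=2$, Goldman's theorem \cite{Gol} gives $L=N\oplus Nv$, where $v$ is a unitary normalizing $N$ and $E(v)=0$. Since $I-d>0$, Lemma \ref{corner} shows that $y=\rho(v)$ is nonzero. We have $yx=(vxv^*)y$ for $x\in N$. By irreducibility, $y$ is a multiple of a unitary that normalizes $N$. But $\E_N(y)=dE(v)=0$, which contradicts singularity.
\end{proof}

The function $d\,g(d)$ is decreasing, and $g(\varphi)=128/(9\pi^2)<1.442$. It follows that
\begin{equation}\label{gsmall}
g(d)\leq1+1/d\qquad(d\geq\varphi).
\end{equation}

\begin{thm}\label{universal}
Every singular subfactor of a \IIi{} factor is $\frac{10}{13}$-strongly singular.
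\end{thm}

\begin{proof}
Fix $u\in\U(M)$ and take $q_i,t_i,d_i$ from Lemma \ref{weights}. Write $t=t_0$. We show that $\delta(u)^2\geq0.592\,(1-t)$, which is enough because $0.592>100/169$. If $t\geq\frac12$, then \eqref{average} gives
\[
\delta(u)^2\geq1-t^2-(1-t)^2=2t(1-t)\geq1-t .
\]
So let $t<\frac12$. If there is no $q_i$ with $i\geq1$, then $\delta(u)^2\geq1-t^2\geq1-t$. Otherwise number the projections so that $s=t_1$ is the largest of $t_1,t_2,\dots$. Replacing $u$ by $u^*$ if necessary, we may assume that $d=d_1\geq\Tr(Jq_1J)$. Then $d\geq\varphi$ by Lemma \ref{golden}.

Since $d_i\geq1$, we have $\sum_{i\geq2}t_i^2/d_i\leq\min(s,1-s)(1-s)$. Proposition \ref{gain}, or \eqref{average} when $d=\infty$, now gives $\delta(u)^2\geq1-t^2-F(s)$, where
\[
F(s)=\frac{s^2}d+\min(s,1-s)(1-s)-g(d)(s-1/d)_+^2
\]
and $g(\infty)=0$. We claim that $F(s)<0.408$.

For $s\leq\frac12$ we have $F(s)\leq\frac1{4\varphi}+\frac14<0.405$. For $\frac12\leq s\leq0.7$ we have $F(s)\leq s^2/\varphi+(1-s)^2$, and this convex function is less than $0.405$ at both endpoints. On $[0.7,1]$ we have $s>1/d$, and $F$ is convex by \eqref{gsmall}. It therefore remains to consider $s=1$. With $x=1/d\in[0,1/\varphi]$,
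\[
F(1)=x-\frac{128}{9\pi^2}\,(x^3-x^4)\,\frac{2+x}{1+x}.
\]
The derivative of $x^3-x^4$ is at most $\frac14$, and $(2+x)/(1+x)$ is positive, decreasing and at most $2$. So their product has derivative at most $\frac12$, and $F(1)$ increases with $x$. Consequently
\[
F(1)\leq\frac1\varphi-\frac{128}{9\pi^2\varphi^4}=0.4077\ldots,
\]
which proves the claim. Finally, $\delta(u)^2\geq0.592-t^2\geq0.592\,(1-t)$, because $t<\frac12$.
\end{proof}

\begin{cor}\label{twotrans}
Suppose that $N'\cap M_1$ is $2$-dimensional and $2<[M:N]<\infty$. With $d=[M:N]-1$,
\[
\alpha(N,M)^2\geq1-\frac1d+g(d)\Bigl(1-\frac1d\Bigr)^2 .
\]
\end{cor}

\begin{proof}
Apply Proposition \ref{gain} to $q=1-e_N$. Here $s=\|u-\E_N(u)\|_2^2$ and $\|h\|_{\Tr}^2=(1-s)^2+s^2/d$. For $s>0$ we get
\[
\delta(u)^2/s\geq2-(1+1/d)s+g(d)(s-1/d)_+^2/s .
\]
The derivative of $(s-1/d)_+^2/s$ is at most $1$, and $d\geq\varphi$. By \eqref{gsmall}, the right side is therefore smallest at $s=1$.
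\end{proof}

For the subfactor of index $2+\sqrt2$ studied in \cite{GW}, this raises the lower bound for $\alpha(N,M)$ from $0.765$ to $0.829$.

\section{Subfactors of Small Index that are Not Strongly Singular}\label{negative}

All of our upper bounds use the operator $\Phi_u(x)=\E_N(uxu^*)$ on $L^2(N)$.

\begin{lem}\label{angle}
If $\Phi_u$ is invertible and $\|\Phi_u^{-1}\|\leq1/\gamma$, then $\delta(u)^2\leq1-\gamma^2$.
\end{lem}

\begin{proof}
Let $e$ and $f$ be the projections of $L^2(M)$ onto $L^2(N)$ and $L^2(uNu^*)$. On the range of $e$ we have $efe=\Phi_u\Phi_u^*$. On the range of $f$, the operator $fef$ is unitarily equivalent to $\Phi_u^*\Phi_u$. Hence
\[
\delta(u)^2\leq\|e-f\|^2=\max\bigl(\|e(1-f)\|^2,\|f(1-e)\|^2\bigr)\leq1-\gamma^2 .\qedhere
\]
\end{proof}

Given $0<\lambda<1$, define numbers $\mu_n$ and finite sets $\Sigma_n$ by $\mu_1=0$, $\Sigma_1=\{0\}$ and, as long as $\mu_n<1$,
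\begin{equation}\label{recursion}
\mu_{n+1}=\frac\lambda{1-\mu_n},\qquad
\Sigma_{n+1}=\{\mu_{n+1}\}\cup\frac{\mu_{n+1}}{1-\mu_n}\,\Sigma_n .
\end{equation}
Popa \cite{Popa89} constructed projections whose expectations are the scalars $\mu_n$. We need some spectral information about them.

\begin{lem}\label{projections}
Let $[M:N]=\lambda^{-1}$, and suppose that $\mu_1,\dots,\mu_{n-1}<1$. There is a projection $p\in M$ with $\E_N(p)=\mu_n$ such that the self-adjoint operator
\[
\Delta_p(x)=\mu_nx-\E_N(pxp)
\]
on $L^2(N)$ has spectrum contained in $\Sigma_n$.
\end{lem}

\begin{proof}
We argue by induction on $n$, for all inclusions of index $\lambda^{-1}$ at once. For $n=1$, take $p=0$. Assume the statement for $n$, and suppose that $\mu=\mu_n<1$.

Let $B\subseteq C$ be the amplification of $N\subseteq M$ by $1/(1-\mu)$. Choose a downward basic construction $A\subseteq B\subseteq C=\langle B,e\rangle$. Then $[B:A]=\lambda^{-1}$, $\E_B(e)=\lambda$ and $exe=\E_A(x)e$ for $x\in B$. Let $p'\in B$ be the projection given by the inductive hypothesis for $A\subseteq B$, and put $f=1-p'$. Since $\tau(f)=1-\mu$, we may identify $N\subseteq M$ with $fBf\subseteq fCf$.

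Because $efe=(1-\mu)e$, the element $p=(1-\mu)^{-1}fef$ is a projection in $fCf$, and $\E_B(p)=\mu_{n+1}f$. For $x\in fBf$,
\[
\E_B(pxp)=\frac\lambda{(1-\mu)^2}\,f\E_A(x)f=\frac{\mu_{n+1}}{1-\mu}\,VV^*x ,
\]
where $V\colon L^2(A)\to fL^2(B)f$ is the map $y\mapsto fyf$. On the other hand,
\[
V^*Vy=\E_A(fyf)=(1-\mu)y-\Delta_{p'}(y).
\]
So the spectrum of $VV^*$ lies in $\{0\}\cup(1-\mu-\Sigma_n)$. It follows that the spectrum of $\Delta_p=\mu_{n+1}-\frac{\mu_{n+1}}{1-\mu}VV^*$ lies in $\Sigma_{n+1}$.
\end{proof}

For the symmetry $u=1-2p$ we have $\Phi_u=1-4\Delta_p$ and $\|u-\E_N(u)\|_2^2=4\mu_n(1-\mu_n)$. If $0<\mu_n<1$, Lemma \ref{angle} therefore gives
\begin{equation}\label{upper}
\alpha(N,M)^2\leq\frac{1-\gamma_n^2}{1-(1-2\mu_n)^2},\qquad\text{where }\gamma_n=\min_{c\in\Sigma_n}|1-4c| .
\end{equation}
In particular, $N$ is not strongly singular if $\gamma_n>|1-2\mu_n|$.

What matters is how the sequence $(\mu_n)$ passes $\frac13$. While its terms are less than $1$, they increase with $n$, and for $n\geq2$ they increase strictly with $\lambda$. For $\lambda=\frac29$ they increase to $\frac13$ without reaching it. For $\lambda>\frac29$ some term exceeds $\frac13$, since otherwise the limit $\mu\leq\frac13$ would satisfy $\lambda=\mu(1-\mu)\leq\frac29$. So for each $n\geq2$ there is exactly one value $I_n$ of $\lambda^{-1}$ for which $\mu_1<\dots<\mu_n=\frac13$, and $I_n$ increases to $\frac92$. The first values are
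\[
I_2=3,\qquad I_3=4,\qquad I_4=\tfrac{5+\sqrt{13}}2=4.302\ldots,\qquad I_5=3+\sqrt2 .
\]

\begin{thm}\label{range}
Let $N\subseteq M$ be \IIi{} factors with $1<[M:N]<\frac92$. Suppose that $[M:N]\neq3$ and that $[M:N]\neq I_n$ for all $n\geq4$. Then $N$ is not strongly singular in $M$.
\end{thm}

\begin{proof}
Let $\lambda=[M:N]^{-1}\in(\frac29,\frac12]$, and suppose first that $[M:N]\neq4$. Then there is an $n\geq2$ with $\mu_{n-1}<\frac13<\mu_n$. We have $\mu_n\leq\frac12$: either $n=2$ and $\mu_n=\lambda$, or $\lambda<\frac13$ and $\mu_n<\frac32\lambda$.

By induction from \eqref{recursion}, $\Sigma_k\subseteq[0,\mu_k]$ for $k\leq n$. Hence every $c\in\Sigma_n$ other than $\mu_n$ satisfies
\[
c\leq\frac{\mu_n\mu_{n-1}}{1-\mu_{n-1}}<\frac{\mu_n}2 ,
\]
so that $1-4c>1-2\mu_n$. For $c=\mu_n$ we have $4c-1>1-2\mu_n$, because $\mu_n>\frac13$. Thus $\gamma_n>1-2\mu_n\geq0$, and \eqref{upper} gives $\alpha(N,M)<1$.

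If $[M:N]=4$, the solution of \eqref{recursion} is
\[
\mu_n=\frac{n-1}{2n},\qquad\Sigma_n=\Bigl\{\frac{l(l+1)}{2n^2}:0\leq l<n\Bigr\}.
\]
For $n=7$ we get $\gamma_7=\frac9{49}>\frac17=1-2\mu_7$. Hence $\alpha(N,M)^2\leq\frac{145}{147}$.
\end{proof}

As observed in \cite{GW}, a subfactor of index greater than $2$ is singular whenever $N'\cap M_1$ is $2$-dimensional. This covers every subfactor of noninteger index less than $4$. It also covers Popa's subfactors with principal graph $A_\infty$, which exist at every index at least $4$ \cite{Popa93}. We obtain the following.

\begin{cor}
Every subfactor of noninteger index less than $4$ is singular and not strongly singular. Subfactors with these two properties exist at every index in $[4,\frac92)\setminus\{I_n:n\geq4\}$.
\end{cor}

At index $2+\sqrt2$, taking $n=4$ in \eqref{upper} gives $\mu_4=\frac12$ and $\gamma_4=\sqrt2-1$. This recovers the bound $\sqrt{2\sqrt2-2}$ of \cite{GW}, now in an arbitrary \IIi{} factor. At index $\varphi^2$, taking $n=2$ gives the smaller bound $\sqrt2/\varphi<0.875$.

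\section{Finite Groups and the Infinite Index Case}\label{groups}

In this section $\cR$ is the hyperfinite \IIi{} factor. A finite group $G$ acts outerly on $\cR=\bigotimes_1^\infty B(\ell^2(G))$, through conjugation by the left regular representation in each factor. The diagonal of the first factor provides a partition of unity $\{p_g\}_{g\in G}$ with $g'(p_g)=p_{g'g}$.

\begin{thm}\label{eight}
There is a singular subfactor $N$ of index $8$ in a hyperfinite \IIi{} factor $M$ with $\alpha(N,M)\leq\frac{\sqrt3}2$.
\end{thm}

\begin{proof}
Let $Q=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$ be the quaternion group. Let $G=Q\rtimes K\cong SL_2(\mathbb F_3)$, where $K=\mathbb Z/3$ permutes $\mathbf i,\mathbf j,\mathbf k$ cyclically. Put $N=\cR^G$ and $M=\cR^K$.

If $w\in\U(M)$ normalizes $N$, then $w^*g(w)\in N'\cap\cR=\mathbb C$ for every $g\in G$. These scalars define a character of $G$ that is trivial on $K$. The conjugates of $K$ generate $G$, so the character is trivial and $w\in N$. Thus $N$ is singular.

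Define $c\colon Q\to\mathbb T$ by
\[
c(\pm1)=\pm\sqrt{-1},\qquad c(\pm\mathbf i)=c(\pm\mathbf j)=c(\pm\mathbf k)=\pm1 .
\]
This function is invariant under conjugation by $K$, so it extends to a $K$-bi-invariant function on $G$. Then $u=\sum_gc(g)p_g$ is a unitary in $M$, and $\E_N(u)=0$ because $c$ has mean zero. For $x\in N$,
\[
\Phi_u(x)=\sum_{g,g'}\kappa(g^{-1}g')\,p_gxp_{g'},\qquad
\kappa(g)=\frac1{24}\sum_{b\in G}c(b)\overline{c(bg)} .
\]
The function $\kappa$ is $K$-bi-invariant, and on $Q$ it is given by $\kappa(a)=\frac18\sum_{b\in Q}c(b)\overline{c(ba)}$. We have $\kappa(\pm1)=\pm1$ and
\[
\kappa(\pm\mathbf i)=\pm\tfrac14\bigl(\sqrt{-1}+\sqrt{-1}-1+1\bigr)=\pm\tfrac12\sqrt{-1}.
\]
By symmetry, $|\kappa|\geq\frac12$ on all of $G$.

The formula for $\Phi_u$ defines a normal operator on $L^2(\cR)$ that commutes with $G$ and whose spectrum is the range of $\kappa$. So $L^2(N)$ reduces this operator, and $\|\Phi_u^{-1}\|\leq2$. By Lemma \ref{angle}, $\delta(u)^2\leq\frac34$, while $\|u-\E_N(u)\|_2=1$.
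\end{proof}

Infinite index $2$-transitive subfactors are strongly singular \cite[Theorem 3.1]{GW}. Without $2$-transitivity this fails.

\begin{cor}
The hyperfinite \IIi{} factor has an infinite index singular subfactor whose strong singularity constant is at most $\frac{\sqrt3}2$.
\end{cor}

\begin{proof}
Take $N$, $M$ and $u$ from Theorem \ref{eight}, and let $N_0\subseteq\cR$ be an infinite index singular subfactor, as in \cite{RSS}. A tensor product of singular subfactors is singular \cite[Corollary 4.4]{SWW}, so $N\bar\otimes N_0$ is singular in $M\bar\otimes\cR$. The unitary $u\otimes1$ has expectation zero, and $\Phi_{u\otimes1}=\Phi_u\otimes1$. Apply Lemma \ref{angle}.
\end{proof}

We finish by showing that the term $1/d(N,M)$ in Theorem \ref{dimension} cannot be replaced by a smaller multiple of itself. The example uses a quadrilateral of fixed point algebras; angles in such quadrilaterals are studied in \cite{GI}.

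\begin{thm}
For every prime power $r$ there is a finite index singular inclusion of hyperfinite \IIi{} factors with $d(N,M)=r$ and
\[
1-\frac1r\leq\alpha(N,M)^2\leq1-\frac r{(r+1)^2}.
\]
\end{thm}

\begin{proof}
Let $G=PGL_3(\mathbb F_r)$. Let $G_1$ and $G_2$ be the stabilizers of a point and of a line through it, and put $B=G_1\cap G_2$. Choose a polarity $\vartheta$ of the projective plane exchanging this point and line, and let $G\rtimes\langle\vartheta\rangle$ act outerly on $\cR$. Put $N=\cR^{G_1}$ and $M=\cR^B\rtimes\langle\vartheta\rangle$, and let $u=u^*\in M$ be the unitary implementing $\vartheta$. Then $\E_N(u)=0$ and $uNu^*=\cR^{G_2}$.

By outerness, the operators on $L^2(\cR)$ that commute with the left action of $\cR^{G_1}$ and the right action of $\cR^{G_i}$ form the group algebra of $G_1\cap G_i$. We compress these algebras to $L^2(\cR^B)$. For $i=1$, there are two double cosets of $B$ in $G_1$, so $L^2(\cR^B)\ominus L^2(N)$ is an irreducible $N$-bimodule, of dimension $r$. For $i=2$, we find that $L^2(\cR^B)u$ is irreducible, of dimension $r+1$. So $L^2(M)\ominus L^2(N)$ contains no bimodule of dimension less than $r$. It follows that $N$ is irreducible and singular, and that $d(N,M)=r$. Theorem \ref{dimension} gives the lower bound.

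Let $e_i=|G_i|^{-1}\sum_{g\in G_i}g$. The operator $\Phi_u$ is self-adjoint, and $\Phi_u^2=e_1e_2e_1$ on $L^2(N)$. In the regular representation of $G$, the range of $e_1$ is the space of functions on points. There $e_1e_2e_1$ acts as $(r+1)^{-2}DD^*$, where $D$ is the point--line incidence matrix. Since $DD^*$ is $r$ times the identity plus the all-ones matrix, $e_1e_2e_1\geq r(r+1)^{-2}e_1$ in $\mathbb C[G]$. Lemma \ref{angle} gives the upper bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKS} A. S. Bandeira, C. Kennedy and A. Singer, \emph{Approximating the little Grothendieck problem over the orthogonal and unitary groups}, Math. Program. \textbf{160} (2016), 433--475.

\bibitem{Chr} E. Christensen, \emph{Subalgebras of a finite algebra}, Math. Ann. \textbf{243} (1979), 17--29.

\bibitem{Dix} J. Dixmier, \emph{Sous-anneaux ab\'eliens maximaux dans les facteurs de type fini}, Ann. of Math. (2) \textbf{59} (1954), 279--286.

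\bibitem{Gol} M. Goldman, \emph{On subfactors of factors of type \IIi}, Michigan Math. J. \textbf{6} (1959), 167--172.

\bibitem{GI} P. Grossman and M. Izumi, \emph{Classification of noncommuting quadrilaterals of factors}, Internat. J. Math. \textbf{19} (2008), 557--643.

\bibitem{GJ} P. Grossman and V. F. R. Jones, \emph{Intermediate subfactors with no extra structure}, J. Amer. Math. Soc. \textbf{20} (2007), 219--265.

\bibitem{GW} P. Grossman and A. Wiggins, \emph{Strong singularity for subfactors}, arXiv:math/0703673.

\bibitem{Jones} V. F. R. Jones, \emph{Index for subfactors}, Invent. Math. \textbf{72} (1983), 1--25.

\bibitem{PP} M. Pimsner and S. Popa, \emph{Entropy and index for subfactors}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 57--106.

\bibitem{Popa89} S. Popa, \emph{Relative dimension, towers of projections and commuting squares of subfactors}, Pacific J. Math. \textbf{137} (1989), 181--207.

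\bibitem{Popa93} S. Popa, \emph{Markov traces on universal Jones algebras and subfactors of finite index}, Invent. Math. \textbf{111} (1993), 375--405.

\bibitem{PSS} S. Popa, A. M. Sinclair and R. R. Smith, \emph{Perturbations of subalgebras of type \IIi{} factors}, J. Funct. Anal. \textbf{213} (2004), 346--379.

\bibitem{RSS} G. Robertson, A. M. Sinclair and R. R. Smith, \emph{Strong singularity for subalgebras of finite factors}, Internat. J. Math. \textbf{14} (2003), 235--258.

\bibitem{SS} A. M. Sinclair and R. R. Smith, \emph{Strongly singular masas in type \IIi{} factors}, Geom. Funct. Anal. \textbf{12} (2002), 199--216.

\bibitem{SSWW} A. M. Sinclair, R. R. Smith, S. A. White and A. Wiggins, \emph{Strong singularity of singular masas in \IIi{} factors}, Illinois J. Math. \textbf{51} (2007), 1077--1084.

\bibitem{SWW} R. R. Smith, S. A. White and A. D. Wiggins, \emph{Normalizers of irreducible subfactors}, arXiv:0705.0183.

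\bibitem{WW} J. Wan and J. Wu, \emph{Bimodule Grothendieck inequalities}, arXiv:2611.40379.

\end{thebibliography}

\end{document}
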